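\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbf{B}}
\newcommand{\SB}{\mathbf{SB}}
\newcommand{\BS}{\mathbf{B}_{+}}
\newcommand{\BM}{\mathbf{B}_{-}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
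\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip}

\begin{document}

\title[The augmented base locus of a non-nef line bundle]{The Augmented Base Locus of a Non-Nef Line Bundle over a Noetherian Base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be projective over a Noetherian scheme. The augmented base locus of a nef line bundle on $X$ is known to equal its exceptional locus. We drop nefness, defining the exceptional locus by limits of restricted volumes as Ein, Lazarsfeld, Musta\c{t}\u{a}, Nakamaye and Popa did for smooth complex varieties. For every real line bundle the two loci agree at all regular points of $X$. They agree everywhere if $X$ has dimension at most three, or if the diminished base locus avoids the singular locus. The base is arbitrary, and in particular may have mixed characteristic.
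\end{abstract}

\maketitle

\section{Introduction}

Nakamaye \cite{Nak00} proved that the augmented base locus $\BS(L)$ of a nef line bundle on a smooth complex projective variety is the union $\EE(L)$ of the subvarieties on which $L$ is not big. This was extended to positive characteristic by Cascini, M\textsuperscript{c}Kernan and Musta\c{t}\u{a} \cite{CMM}, and to real divisors on projective schemes over any field by Birkar \cite{Bir}. Stigant \cite{Sti} treated excellent bases under a hypothesis on the characteristic zero part, and Ushiro \cite{Ush} then proved the equality for nef line bundles over every Noetherian base.

The hypothesis which remains is nefness. Without it, bigness of $L|_V$ is the wrong condition (Example \ref{naive}), and one should count only those sections on $V$ which extend to $X$. Their growth is measured by the restricted volume $\vol_{X|V}$. For a line bundle $L$ and an ample line bundle $A$ we put
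\[
\vol^+_{X|V}(L)=\lim_{\epsilon\to 0^+}\vol_{X|V}(L+\epsilon A),
\]
and we let $\EE(L)$ be the union of the integral subschemes $V$ with $\vol^+_{X|V}(L)=0$. For nef $L$ this is the usual exceptional locus. Ein, Lazarsfeld, Musta\c{t}\u{a}, Nakamaye and Popa \cite[Theorem 5.7]{ELMNP09} showed that $\BS(L)=\EE(L)$ for every real divisor on a smooth complex projective variety. On normal varieties over algebraically closed fields, the restricted volume of $L$ itself vanishes on the components of $\BS(L)$ by \cite{BCL,Lop}. As pointed out in \cite{BCL}, that statement is much weaker, and it is the vanishing of the limit which recovers Nakamaye's theorem.

We prove the statement about the limit over an arbitrary Noetherian base.

\begin{theorem}[Corollary \ref{main1}]\label{intro1}
Let $X$ be a projective scheme over a Noetherian scheme $S$ and let $L$ be an $\RR$-line bundle on $X$. Then $\BS(L)$ and $\EE(L)$ agree on the regular locus of $X_{\red}$. Moreover $\BS(L)=\EE(L)$ in each of the following cases:
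\begin{enumerate}
\item $X_{\red}$ is regular, or more generally its non-regular locus contains no two-dimensional closed subvariety of a fibre of $X\to S$;
\item $\dim X\le 3$;
\item $L$ is nef, or more generally $X_{\red}$ is regular at every point of the diminished base locus $\BM(L)$.
\end{enumerate}
\end{theorem}

Case (3) contains the equalities of \cite{Nak00,CMM,Bir,Sti,Ush}, and case (1) contains that of \cite{ELMNP09}. None of these is used in the proof. The theorem follows from a result about one component at a time.

\begin{theorem}[Theorem \ref{main2}]\label{intro2}
Let $Z$ be an irreducible component of $\BS(L)$, whose generic point $\eta$ lies over $s\in S$. Then $\vol^+_{X|Z}(L)=0$ if $X_{\red}$ is regular at $\eta$, or $\dim Z_s\le 1$, or $\dim\OO_{X,\eta}\le 1$, or $Z_s\cap\BM(L)=\emptyset$.
\end{theorem}

We have not been able to decide whether the conclusion holds for a component satisfying none of the four conditions; see Remark \ref{open}.

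At a regular point we follow the plan of \cite{Nak03,ELMNP09}. Positivity of $\vol^+_{X|Z}(L)$ makes the order of vanishing of $L-\epsilon A$ along $Z$ small compared with $\epsilon$, and such a small order can then be removed. Both halves need different arguments over a general base. For the first, we construct sections on a thickening of $Z$ by counting lengths, and pass to $X$ by a gluing lemma which uses only intersection numbers with curves. For the second we use vanishing theorems, in mixed characteristic that of Bhatt \cite{Bha,BMP}.

\section{Preliminaries}

Throughout, $X$ is projective over a Noetherian scheme $S$, and positivity and base loci are relative to $S$. Our statements are local on $S$, so in proofs we take $S=\Spec R$. Tensor products of line bundles are written additively. A $\QQ$-line bundle or $\RR$-line bundle is an element of $\Pic(X)\otimes\QQ$ or $\Pic(X)\otimes\RR$. It is ample if it is a positive combination of ample line bundles. Limits are always taken in a finite dimensional subspace of $\Pic(X)\otimes\RR$. Ampleness is an open condition in such a subspace, and the sum of a nef and an ample class is ample; see \cite{Kee} for Kleiman's theory over a Noetherian base.

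The base ideal of a line bundle $D$ is denoted $\fb(D)$, and its zero set $\BB(D)$. Thus $\fb(D)\fb(D')\subseteq\fb(D+D')$. If $h$ is a section of a line bundle and $\fa$ is an ideal sheaf, then $h\fa$ is the product of $\fa$ with the ideal of the zero scheme of $h$.

\begin{definition}
The stable base locus $\SB(D)$ of a $\QQ$-line bundle is $\BB(mD)$ for sufficiently divisible $m$. The augmented and diminished base loci of an $\RR$-line bundle $L$ are
\[
\BS(L)=\bigcap_{L-D\text{ ample}}\SB(D),\qquad \BM(L)=\bigcup_{D-L\text{ ample}}\SB(D),
\]
where $D$ runs over $\QQ$-line bundles.
\end{definition}

Both loci are unchanged when $L$ is multiplied by a positive real number.

\begin{definition}
Let $V\subseteq X$ be an integral closed subscheme whose generic point lies over $s\in S$, and let $d=\dim V_s$. For a line bundle $D$, let $h^0(X|V,D)$ be the dimension over $\kappa(s)$ of the image of
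\[
H^0(X\times_S\Spec\OO_{S,s},D)\longrightarrow H^0(V_s,D).
\]
The restricted volume is $\vol_{X|V}(D)=\limsup_{m} d!\,h^0(X|V,mD)/m^d$.
\end{definition}

As for any graded linear series on a variety, this is homogeneous of degree $d$ (compare \cite[Lemma 2.2]{ELMNP09}), so it is defined for $\QQ$-line bundles. It does not decrease when we add a $\QQ$-line bundle whose stable base locus does not contain $V$. If $D$ is ample it equals $D^d\cdot V_s$, by Serre vanishing.

\begin{definition}
For an $\RR$-line bundle $L$, let $\vol^+_{X|V}(L)$ be the infimum of $\vol_{X|V}(D)$ over the $\QQ$-line bundles $D$ with $D-L$ ample. The exceptional locus $\EE(L)$ is the union of the integral closed subschemes $V$ with $\vol^+_{X|V}(L)=0$.
\end{definition}

\begin{remark}\label{cofinal}
Let $D_i\to L$ be a sequence of $\QQ$-line bundles. If all $L-D_i$ are ample, then $\BS(L)=\SB(D_i)$ for large $i$. If all $D_i-L$ are ample, then $\BM(L)=\bigcup_i\SB(D_i)$ and $\vol^+_{X|V}(L)=\lim_i\vol_{X|V}(D_i)$. This follows from openness of ampleness and Noetherianity.

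The same sequences can be used after a base change or a finite pullback. Hence $\BS$ and $\BM$ commute with flat base change to a Noetherian scheme, and $\vol^+_{X|V}$ is unchanged on replacing $S$ by $\Spec\widehat{\OO}_{S,s}$ and $V$ by $V_s$. Further, if $\nu\colon Y\to X$ is finite and maps an integral closed subscheme $V'$ onto $V$, then pulling back sections gives
\[
\BB_{\pm}(\nu^*L)\subseteq\nu^{-1}\BB_{\pm}(L),\qquad \vol^+_{Y|V'}(\nu^*L)\ge\vol^+_{X|V}(L).
\]
\end{remark}

\begin{lemma}\label{easy}
We always have $\EE(L)\subseteq\BS(L)$. If $L$ is nef, then $\BM(L)=\emptyset$ and $\EE(L)$ is the union of the integral closed subschemes on which $L$ is not big over $S$.
\end{lemma}

\begin{proof}
Suppose that $V\not\subseteq\BS(L)$. Choose $\QQ$-line bundles $D$ and $A$ with $V\not\subseteq\SB(D)$ and with $A$ and $L-D-A$ ample. Then
\[
\vol^+_{X|V}(L)\ge\vol_{X|V}(D+A)\ge A^d\cdot V_s>0.
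\]
If $L$ is nef, every $D$ with $D-L$ ample is ample. So $\BM(L)=\emptyset$ and $\vol^+_{X|V}(L)=L^d\cdot V_s$. This number is positive exactly when $L|_{V_s}$ is big \cite[Theorem 1.5]{Bir}.
\end{proof}

\begin{example}\label{naive}
The second description of $\EE(L)$ is not suitable in general. Blow up a point of $\mathbb{P}^2$ and then a point of the exceptional curve, obtaining a $(-2)$-curve $C_1$ and a $(-1)$-curve $C_2$. Let $H$ be the pullback of a line and $L=H+C_1+3C_2$. Then $\BS(L)=C_1\cup C_2$, although $L$ is big and $L\cdot C_1=1$.
\end{example}

For a scheme $Y$ over a local ring $(R,\fn)$ we write $H^i_{\fn}(Y,-)$ for the cohomology of $R\Gamma_{\fn}R\Gamma(Y,-)$. We need the following known forms of Kodaira vanishing.

\begin{theorem}\label{vanishing}
Let $(R,\fn)$ be a complete Noetherian local domain. Let $X$ be an integral scheme of dimension $n$, projective and surjective over $\Spec R$, and let $A$ be an ample line bundle. Let $\pi\colon Y\to X$ be
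\begin{enumerate}
\item the normalisation of $X$ in an algebraic closure of its function field, if $R/\fn$ has positive characteristic;
\item any proper, surjective, generically finite morphism from a regular integral scheme, if $R/\fn$ has characteristic zero.
\end{enumerate}
Then $H^i_{\fn}(Y,-j\pi^*A)=0$ for all $i<n$ and $j>0$.
\end{theorem}

Case (1) is \cite[Corollary 3.7]{BMP}, which rests on \cite{Bha}, and case (2) is \cite[Theorem B$^*$(i)]{Mur}. In case (2) the function field of $Y$ can be any finite extension of that of $X$, by resolution of singularities \cite{Tem}.

Now fix a point $\eta\in X$, and let $\fm$ be the maximal ideal of $\OO_{X,\eta}$. We write $\ord_\eta$ for the $\fm$-adic order, and $I_k$ for the coherent ideal of local sections whose germ at $\eta$ lies in $\fm^k$. No condition is imposed on open sets not containing $\eta$. Thus $I=I_1$ is the ideal of $\overline{\{\eta\}}$, and $I^k\subseteq I_k$.

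\begin{lemma}\label{symbolic}
Let $A$ be an ample line bundle and $\fq$ a coherent ideal with $\fm^b\subseteq\fq_\eta$. There are $a\ge1$ and $h\in H^0(X,aA)$ with $h(\eta)\ne0$ such that $h^kI_{bk}\subseteq\fq^k$ for all $k\ge 0$.
\end{lemma}

\begin{proof}
Let $\mathcal{T}\subseteq\bigoplus_j\fq^j/\fq^{j+1}$ be the graded ideal of sections with zero germ at $\eta$. Its graded pieces are coherent, because the stalks of the $\fq^j/\fq^{j+1}$ at $\eta$ have finite length. The algebra is of finite type over $\OO_X$, so finitely many graded pieces generate $\mathcal{T}$. They are killed by a coherent ideal which is trivial at $\eta$. Hence $\mathcal{T}$ is killed by some $h\in H^0(X,aA)$ with $h(\eta)\neq 0$.

For $j<k$, the image of $I_{bk}\cap\fq^j$ in $\fq^j/\fq^{j+1}$ lies in $\mathcal{T}$. Thus $h(I_{bk}\cap\fq^j)\subseteq I_{bk}\cap\fq^{j+1}$, and we apply this $k$ times.
\end{proof}

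\section{Stable Base Loci}

This section gives two ways of showing that a point lies outside a stable base locus. In both, $A$ is a fixed very ample line bundle.

The first starts from a section on a closed subscheme. Rather than lift the section, we add its local lifts to a base ideal and check that the result defines a nef line bundle on a blowup. This is an algebraic counterpart of gluing plurisubharmonic functions by taking their maximum, as in \cite{CT}.

\begin{lemma}[Gluing]\label{glue}
Let $D,Q,H$ be line bundles, $h\in H^0(X,H)$, $\fe$ a coherent ideal and $K\ge1$ an integer. Suppose that
\[
h\fe^K\subseteq\fb(D)\qquad\text{and}\qquad D-KQ-H\text{ is nef}.
\]
Let $c$ be a global section of $(\OO_X/\fe)\otimes Q$ and let $\ff\supseteq\fe$ be the ideal of its zero scheme in $X$. Then
\[
(h\ff^K)^l\subseteq\fb\bigl(l(D+A)\bigr)\qquad\text{for all large }l.
\]
\end{lemma}

\begin{proof}
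Let $\pi\colon Y\to X$ be the blowup of $\fg=\fb(D)+h\ff^K$. Write $\fg\OO_Y=\OO_Y(-F)$ and $M=\pi^*D-F$.

\step{Step 1: $M$ is nef.}

It suffices to prove this on an integral scheme $W$ which is projective and birational over an irreducible component of $Y$. We omit pullbacks from the notation. If $h\ff^K\OO_W=0$ then the sections of $D$ generate $M$ on $W$. Otherwise we may choose $W$ so that $\ff\OO_W=\OO_W(-E)$ for an effective Cartier divisor $E$.

Let $C\subseteq W$ be an integral curve over a closed point of $S$, with ideal $I_C$. If some section of $D$ induces a section of $M$ which is not identically zero on $C$, then $M\cdot C\ge0$. So assume that $\fb(D)\OO_W\subseteq I_C\OO_W(-F)$. By Nakayama's lemma $h\ff^K\OO_W=\OO_W(-F)$ near $C$, and hence
\[
M\cdot C=(D-H-KE)\cdot C.
\]
Cancelling $h$ in the inclusion $h\fe^K\OO_W\subseteq I_C\OO_W(-F)$ gives $(\fe\OO_W(E))^K\subseteq I_C$. Since $I_C$ is radical, $\fe\OO_W\subseteq I_C\OO_W(-E)$.

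The local lifts of $c$ define local sections of $Q-E$ on $W$, which generate it together with $\fe\otimes Q$. By the last inclusion, their restrictions to $C$ agree on overlaps and vanish nowhere. So $(Q-E)\cdot C=0$, and $M\cdot C=(D-H-KQ)\cdot C\ge0$.

\step{Step 2: Return to $X$.}

As $M$ is $\pi$-ample, $M+j\pi^*A$ is ample for some $j\ge1$. Adding the nef line bundle $(j-1)M$ shows that $M+\pi^*A$ is ample. For large $l$ we have $R\pi_*\OO_Y(-lF)=\fg^l$, so by Serre vanishing
\[
H^i\bigl(X,\fg^l\otimes(l(D+A)-iA)\bigr)=H^i\bigl(Y,l(M+\pi^*A)-i\pi^*A\bigr)=0
\]
for all $i>0$. By Castelnuovo--Mumford regularity $\fg^l\otimes l(D+A)$ is globally generated, which proves the lemma.
\end{proof}

\begin{corollary}\label{reduced}
For every $\RR$-line bundle $L$ we have $\BS(L)=\BS(L|_{X_{\red}})$.
\end{corollary}

\begin{proof}
One inclusion is in Remark \ref{cofinal}. If $x\notin\BS(L|_{X_{\red}})$, the same remark gives a line bundle $Q$ on $X$, some $\lambda>0$ with $\lambda L-Q$ ample, and a section $c$ of $Q|_{X_{\red}}$ with $c(x)\ne0$. Apply Lemma \ref{glue} with $\fe$ the nilradical, $h=1$ and $D=KQ$ for $K$ large. Then $x\notin\SB(KQ+A)$, and $K\lambda L-KQ-A$ is ample.
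\end{proof}

The second result says that a base point at a regular point can be removed at a cost proportional to its multiplicity. It is a form of the uniform global generation of multiplier and test ideals, used for diminished base loci in \cite{ELMNP06,Mus,HLS,Iwa}. We prove the statement we need directly, in all characteristics at once. The argument is dual to that of Hacon, Lamarche and Schwede \cite{HLS}.

\begin{proposition}\label{remove}
Let $(R,\fn)$ be a complete local ring and $\eta$ a point of the closed fibre of $X$ with $\OO_{X,\eta}$ regular. Let $\Gamma\subseteq\Pic(X)$ be a finitely generated subgroup. There is an integer $C>0$ with the following property. If $\rho\ge1$ is an integer and $D\in\Gamma$ has a section of order less than $\rho$ at $\eta$, then $\eta\notin\BB(D+C\rho A)$.
\end{proposition}

\begin{proof}
We first reformulate the statement, and then construct a non-zero local cohomology class dual to the required section.

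\step{Step 1: Reduce to an adjoint statement.}

It is enough to find a line bundle $G$ such that, for all line bundles $D$ and all $\rho\geq 1$,
\begin{equation}\label{root}
f\in H^0(X,\rho D),\ \ord_\eta f<\rho\quad\Longrightarrow\quad\eta\notin\BB(D+G).
\end{equation}
Indeed, $\Gamma$ lies in the group generated by finitely many globally generated line bundles $A_j$. Given $D=\sum d_jA_j$ as in the proposition, put $D'=\sum\lceil d_j/\rho\rceil A_j$. Both $\rho D'-D$ and $D+\rho\sum A_j-\rho D'$ are globally generated. So \eqref{root} applies to $D'$, and any $C>0$ with $CA-G-\sum A_j$ globally generated will do.

Let $X'$ be the unique irreducible component through $\eta$, with its reduced structure, and let $n=\dim X'$. Let $\omega^\bullet$ be the dualising complex on $X'$ induced by a normalised dualising complex of $R$, and put $\omega=\mathcal{H}^{-n}(\omega^\bullet)$. Since $\omega_\eta\simeq\OO_{X,\eta}$, for some $a$ there is a map of $\OO_X$-modules $\omega\to\OO_X(aA)$ which is an isomorphism at $\eta$. We take $G=(a+n+1)A$.

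It remains to show, for $f$ as in \eqref{root}, that some global section generates $\omega\otimes(D+(n+1)A)$ at $\eta$. For this we may assume that $X=X'$, that $R$ is a domain, that $X\to\Spec R$ is surjective, and that $n>0$.

\step{Step 2: Take a root of $f$.}

Let $Z=\overline{\{\eta\}}$ and $k=\ord_\eta f$. By excellence, $X$ and $Z$ are regular on a neighbourhood of $\eta$. After shrinking it, $Z$ is cut out there by a regular sequence $z_1,\dots,z_r$, and $f=\sum_{|\beta|=k}a_\beta z^\beta$ with some $a_\beta$ a unit. Choose a closed point $x$ of $Z$ in this neighbourhood. Then $\ord_xf=k<\rho$, and $\OO_{X,x}$ has dimension $n$ by the dimension formula.

Choose $\pi\colon Y\to X$ as in Theorem \ref{vanishing} such that $\pi^*f=g^\rho$ for some $g\in H^0(Y,\pi^*D)$. This is possible since $Y$ is normal and its function field can be taken to contain the required root. The restriction of $g$ to the scheme-theoretic fibre $Y_x$ is non-zero. To see this, extend the valuation $\ord_x$ to the function field of $Y$. It has a centre on $Y$ over $x$, so $g|_{Y_x}=0$ would give $\ord_x g\ge1$ and $\ord_xf\ge\rho$.

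Put $H_j=H^n_{\fn}(Y,-j\pi^*A)$. Pullback followed by multiplication by $g$ gives maps
\[
\phi_j\colon H^n_{\fn}(X,-D-jA)\longrightarrow H_j
\]
which commute with multiplication by sections of $A$.

\step{Step 3: Find a non-zero class for large $j$.}

Choose $e>0$ and $y_1,\dots,y_n\in H^0(X,eA)$ generating the maximal ideal at $x$. Let $\mathcal{K}$ be their Koszul complex, placed in degrees $0,\dots,n$, so that $\mathcal{K}^i$ is a sum of copies of $\OO_X(ieA)$. Its cohomology is supported on the common zero set of the $y_i$, in which $x$ is an isolated point. Hence the natural map $\mathcal{K}\to\kappa(x)[-n]$, which is a quasi-isomorphism near $x$, has a section in the derived category.

Fix $j>ne+1$, and let $\xi\in H^n_{\fn}(X,-D-jA)$ be the image of a generator of $\kappa(x)$ under
\[
\kappa(x)[-n]\longrightarrow\mathcal{K}(-D-jA)\longrightarrow\OO_X(-D-jA).
\]
Then $\phi_j(\xi)$ is the image of a class $\xi'\in H^n_{\fn}(Y,\pi^*\mathcal{K}(-jA))$. The map $\pi^*\mathcal{K}\to\OO_{Y_x}[-n]$ sends $\xi'$ to $g|_{Y_x}$, up to trivialisations at $x$. So $\xi'\ne0$. Moreover $H^n_{\fn}(Y,\pi^*\mathcal{K}(-jA))\to H_j$ is injective, since
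\[
H^{n-i}_{\fn}(Y,(ie-j)\pi^*A)=0\qquad\text{for }1\le i\le n.
\]
Therefore $\phi_j(\xi)\ne0$.

\step{Step 4: Lower $j$ and dualise.}

Let $x_1,\dots,x_w$ be sections generating $A$. Their Koszul complex is exact on $Y$. For $j'>n+1$ we have
\[
H^{n+1-i}_{\fn}(Y,(i-j')\pi^*A)=0\qquad\text{for all }i\ge2,
\]
so the map $(x_1,\dots,x_w)\colon H_{j'}\to H_{j'-1}^{\oplus w}$ is injective. Consequently there is a monomial $\sigma$ of degree $j-n-1$ in the $x_i$ with $\phi_{n+1}(\sigma\xi)\ne0$. In particular $\sigma\xi\ne0$.

We have thus found a morphism $\kappa(x)[-n]\to\OO_X(-D-(n+1)A)$ which is non-zero on $H^n_{\fn}$. By Grothendieck and local duality, the Matlis dual of $H^n_{\fn}(X,-)$ on bounded coherent complexes is $\operatorname{Ext}^{-n}_X(-,\omega^\bullet)$. Dualising gives a map of sheaves $\omega\otimes(D+(n+1)A)\to\kappa(x)$ which is non-zero on global sections. As $\omega$ is invertible at $x$, some global section generates $\omega\otimes(D+(n+1)A)$ at $x$, and hence at $\eta$.
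\end{proof}

\section{Restricted Volumes}

In this section we turn a lower bound for restricted volumes into sections to which Lemma \ref{glue} applies.

Let $R$ be local with residue field $\kappa$. Let $Z$ be an integral closed subscheme of the closed fibre of $X$, of dimension $d$ and with generic point $\eta$. We keep the notation $\fm$, $I$, $I_k$. Let $A$ be very ample with $I\otimes A$ globally generated. Suppose we are given $v>0$, integers $m_i\to\infty$, line bundles $P_i$ and submodules $T_i\subseteq H^0(X,P_i)$ such that
\begin{equation}\label{data}
m_iA-P_i\text{ is globally generated},\qquad \dim_\kappa (T_i|_Z)\ge vm_i^d.
\end{equation}
Let $\fa_i$ be the base ideal of $T_i$, which is trivial at $\eta$. We usually drop the index $i$.

For integers $K\ge2$ and $k\ge1$ we consider the ideal
\[
\fe=\fa I^k+(\fa\cap I_{Kk}).
\]
Its stalk at $\eta$ is $\fm^k$. The second summand will allow us to compute lengths using only germs at $\eta$. It is still small enough for gluing, since expanding the power gives
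\begin{equation}\label{power}
\fe^K\subseteq\fa^{K-1}I_{Kk}.
\end{equation}

\begin{proposition}\label{approx}
Suppose that $\OO_{X,\eta}$ is regular, and let $0<\theta<1$. There is $u>0$ such that, for every $K\ge2$ and every sufficiently small $t>0$ (depending on $K$), the following holds for infinitely many $i$. With $e=\lfloor um\rfloor$ and $k=\lfloor tm\rfloor$, the sheaf
\[
(\fa/\fe)\otimes(P-eA)
\]
has a global section $c$ with $\ord_\eta c<\theta k$.
\end{proposition}

\begin{proof}
Let $x_1,\dots,x_w$ generate $A$, with $x_1(\eta)\ne0$. Trivialise $A$ at $\eta$ by $x_1$, and trivialise $P$ at $\eta$ in any way. Choose $z_1,\dots,z_r\in H^0(X,I\otimes A)$ forming a regular system of parameters at $\eta$; the case $r=0$ is allowed. Let $V_j\subseteq H^0(X,P+jA)$ be the submodule spanned by products of an element of $T$ with $j$ sections of $A$. All its elements are sections of $\fa\otimes(P+jA)$.

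\step{Step 1: Filter by leading terms.}

We use leading terms as in the theory of Okounkov bodies \cite{LM}. Order $\mathbb{N}^r$ first by degree and then lexicographically. A non-zero germ at $\eta$ has an initial form in $\kappa(\eta)[z_1,\dots,z_r]$. We call the smallest exponent in this form the leading exponent, and its coefficient the leading coefficient. For a submodule $V\subseteq V_j$, the leading coefficients of the elements with leading exponent $\alpha$ form, together with $0$, a $\kappa$-subspace of $\kappa(\eta)$. Let $\delta(V,\alpha)$ be its dimension. Then
\begin{equation}\label{length}
\operatorname{length}_R\bigl(V/\{f\in V:\ord_\eta f\ge y\}\bigr)=\sum_{|\alpha|<y}\delta(V,\alpha).
\end{equation}
Let $\Lambda(y)$ be the number of terms in this sum, so that $\Lambda(y)\sim y^r/r!$ as $y\to\infty$. Multiplication by $z^\beta$ and by powers of $x_1$ shows that
\begin{equation}\label{mono}
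\delta(V_{j'},\alpha+\beta)\ge\delta(V_j,\alpha)\qquad\text{if }j'\ge j+|\beta|.
\end{equation}
Also $\delta(V_0,0)\ge vm^d$ by \eqref{data}.

For an upper bound, Lemma \ref{symbolic} gives $h\in H^0(X,aA)$ with $h(\eta)\neq0$ and $h^qI_q\subseteq(z_1,\dots,z_r)^q$ for all $q$. Let $f\in V_j$ have leading exponent $\alpha$, and put $q=|\alpha|$. Locally on $X$ we can write $h^qf=\sum_{|\beta|=q}a_\beta z^\beta$. The restriction $a_\alpha|_Z$ is $h^q$ times the leading coefficient of $f$. So these restrictions glue to a section of $P+(j+(a-1)q)A$ on $Z$. By \eqref{data},
\begin{equation}\label{bounded}
\delta(V_j,\alpha)\le h^0(Z,(a+1)mA)=O(m^d)\qquad\text{for }j,|\alpha|\le m.
\end{equation}

\step{Step 2: Choose $u$.}

Let $\mu(y,y')$ be the maximum of $\delta(V_j,\alpha)$ over $|\alpha|\le y$ and $j\le y'$. Fix a non-principal ultrafilter $\mathcal{U}$ on the set of indices $i$. For $0<t,u\le1$ put
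\[
\psi(t,u)=\lim_{\mathcal{U}}\frac{\mu(tm,um)}{m^d},\qquad \psi(u)=\inf_{t>0}\psi(t,u).
\]
These functions are non-decreasing in each variable, and bounded by \eqref{bounded}. Hence $\psi(3u)-\psi(u)\to0$ as $u\to0$, and $\psi(u)$ has only countably many discontinuities. Choose $0<u<1/3$ such that this function is continuous at $u$ and at $3u$, and
\begin{equation}\label{choice}
w^2\bigl(\psi(3u)-\psi(u)\bigr)<\theta^rv.
\end{equation}

\step{Step 3: Compare lengths.}

Fix $K\geq 2$, let $0<t<u/2K$, and take $m$ large. Let $W\subseteq V_{3e}$ be the submodule of sections of $\fe\otimes(P+3eA)$. Put
\[
\ell_j=\operatorname{length}_R\bigl(V_j/\{f\in V_j:\ord_\eta f\ge k\}\bigr),\qquad \ell'=\operatorname{length}_R(V_{3e}/W).
\]
Every element of $W$ has order at least $k$, so $\ell_e\le\ell_{3e}\le\ell'$. On the other hand $W$ contains every element of $V_{3e}$ of order at least $Kk$. Thus \eqref{length} gives
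\[
\ell'=\sum_{|\alpha|<Kk}\bigl(\delta(V_{3e},\alpha)-\delta(W,\alpha)\bigr).
\]

Let $0<t_0<t$ and $k_0=\lfloor t_0m\rfloor$. Choose $\gamma$ with $|\gamma|\le k_0$ and $\delta(V_{3e-Kk},\gamma)=\mu(k_0,3e-Kk)$. If $k\le|\beta|<Kk-k_0$, then $z^\beta x_1^{Kk-|\beta|}V_{3e-Kk}\subseteq W$, because $\fa I^k\subseteq\fe$. For such $\beta$ we get $\delta(W,\gamma+\beta)\ge\mu(k_0,3e-Kk)$. Therefore
\[
\ell'\le\Lambda(Kk)\,\mu(Kk,3e)-\bigl(\Lambda(Kk-k_0)-\Lambda(k)\bigr)\,\mu(k_0,3e-Kk).
\]
Likewise, translating an exponent which attains $\mu(k_0,e-k)$ by all $\beta$ with $|\beta|<k-k_0$ and using \eqref{mono}, we find
\[
\ell_e\ge\Lambda(k-k_0)\,\mu(k_0,e-k).
\]
Take the limit along $\mathcal{U}$ and then let $t_0\to0$. This yields
\[
\lim_{\mathcal{U}}\frac{\ell'-\ell_e}{\Lambda(k)m^d}\le K^r\psi(Kt,3u)-(K^r-1)\psi(3u-2Kt)-\psi(u-2t).
\]
As $t\to0$ the right hand side tends to $\psi(3u)-\psi(u)$, whatever the value of $K$. So by \eqref{choice}, for each sufficiently small $t$ there are infinitely many $i$ with
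\begin{equation}\label{gap}
w^2(\ell'-\ell_e)<\Lambda(\theta k)\,vm^d.
\end{equation}

\step{Step 4: Construct the section.}

Fix such an $i$. To a tuple $(f_1,\dots,f_w)\in V_e^{\oplus w}$ we associate the sections
\[
x_\tau^{2e}f_\sigma-x_\sigma^{2e}f_\tau\in V_{3e}\qquad(1\le\sigma,\tau\le w).
\]
Let $\Sigma'$ be the module of tuples for which all of these have order at least $k$, and $\Sigma\subseteq\Sigma'$ the module of tuples for which all of them lie in $W$. Then $\Sigma'/\Sigma$ has length at most $w^2(\ell'-\ell_{3e})$.

Since $x_1$ is a unit at $\eta$, an element $f\in V_e$ is the first entry of a tuple in $\Sigma'$ exactly when each $x_\tau^{2e}f$ lies in $x_1^{2e}V_e$ modulo sections of order at least $k$. Each of these $w$ conditions has colength at most $\ell_{3e}-\ell_e$. So the first entries of the tuples in $\Sigma$ form a submodule of $V_e$ of colength at most $w^2(\ell'-\ell_e)$.

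By \eqref{length} and \eqref{mono}, the elements of $V_e$ of order at least $\theta k$ form a submodule of colength at least $\Lambda(\theta k)vm^d$. Hence by \eqref{gap} there is a tuple in $\Sigma$ with $\ord_\eta f_1<\theta k$. The sections $f_\sigma/x_\sigma^{2e}$ of $\fa\otimes(P-eA)$, defined where $x_\sigma\neq0$, agree modulo $\fe$. They give the section $c$.
\end{proof}

On a curve one can do better, with no assumption on the singularities of $X$.

\begin{lemma}\label{curve}
Suppose that $d=1$, and put $u=v/(4A\cdot Z)$. Let $K\ge2$ and $0<t\le u$. For large $i$, with $e=\lfloor um\rfloor$ and $k=\lfloor tm\rfloor$, the sheaf $(\fa/\fe)\otimes(P-eA)$ has a global section which is a unit at $\eta$.
\end{lemma}

\begin{proof}
The sheaf $\mathcal{G}=\fa\OO_Z\otimes P$ is torsion-free of rank one on $Z$, and
\[
h^0(\mathcal{G}(-3eA))\ge vm-3e(A\cdot Z)>0.
\]
So there is an injection $\OO_Z(3eA)\to\mathcal{G}$ with cokernel of finite length. For large $i$ it follows that $H^1(\mathcal{G}(-jA))=0$ for all $j\le2e$. The surjection $(\fa/\fa I)\otimes P\to\mathcal{G}$ has kernel of finite length. Hence $(\fa/\fa I)\otimes(P-jA)$ also has no $H^1$ for $j\le 2e$, and for $j=e$ it has a section which is a unit at $\eta$.

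Since $I\otimes A$ is globally generated, $\fa I^j/\fa I^{j+1}$ is a quotient of a sum of copies of $(\fa/\fa I)(-jA)$. As $H^1$ is right exact on $Z$ and $k\le e$, we obtain
\[
H^1\bigl((\fa I/\fa I^k)\otimes(P-eA)\bigr)=0.
\]
The section therefore lifts to $(\fa/\fa I^k)\otimes(P-eA)$, and we take its image modulo $\fe$.
\end{proof}

\section{Augmented Base Loci}

We now combine the two previous sections. We first treat a single component of the augmented base locus, and then deduce the global statement.

\begin{theorem}\label{main2}
Let $X$ be a projective scheme over a Noetherian scheme $S$ and let $L$ be an $\RR$-line bundle on $X$. Let $Z$ be an irreducible component of $\BS(L)$, whose generic point $\eta$ lies over $s\in S$. Assume at least one of the following:
\begin{enumerate}
\item $X_{\red}$ is regular at $\eta$;
\item $\dim Z_s\le1$;
\item $\dim\OO_{X,\eta}\le1$;
\item $Z_s\cap\BM(L)=\emptyset$.
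\end{enumerate}
Then $\vol^+_{X|Z}(L)=0$.
\end{theorem}

\begin{proof}
We suppose that $\vol^+_{X|Z}(L)>0$, and reach a contradiction by showing that $\eta\notin\BS(L)$.

\step{Step 1: Reduce to a complete local base.}

Replace $X$ by $X_{\red}$, change base to $R=\widehat{\OO}_{S,s}$, and pass to the reduced scheme again. The base change does not alter the fibre over $s$ or the completed local ring at $\eta$. So all hypotheses are preserved, by Remark \ref{cofinal} and Corollary \ref{reduced}. Now $X$ is reduced and $Z=Z_s$ lies in the closed fibre. Put $d=\dim Z$. If $d=0$, positivity of the volume gives $\eta\notin\BM(L)$, and we are in case (4). In case (2) we may therefore assume $d=1$.

Choose $A$ very ample, with $A-L$ ample and $I\otimes A$ globally generated. Choose a line bundle $N$ and $\lambda>0$ with $\lambda L-N$ ample and $\BB(N)=\BS(L)$. Since $Z$ is a component of this locus, $\fm^b\subseteq\fb(N)_\eta$ for some $b\geq1$. Lemma \ref{symbolic} gives $h\in H^0(X,aA)$ with $h(\eta)\ne0$ and
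\begin{equation}\label{barrier}
h^qI_{bq}\subseteq\fb(qN)\qquad\text{for all }q.
\end{equation}

Take $\QQ$-line bundles $D_i\to L$ with $D_i-L$ and $A-D_i$ ample, all in the rational span of a finitely generated group $\Gamma\subseteq\Pic(X)$ containing $A$ and $N$. Their restricted volumes along $Z$ are at least $\vol^+_{X|Z}(L)$. So we can choose $v>0$ and multiples $P_i=m_iD_i\in\Gamma$, with $m_i\to\infty$, such that \eqref{data} holds for $T_i=H^0(X,P_i)$. Thus $\fa=\fb(P)$ and $P/m\to L$.

We will use the following criterion. Suppose that $\QQ$-line bundles $F_i$ with $\eta\notin\SB(F_i)$ satisfy
\begin{equation}\label{goal}
F_i\longrightarrow\alpha L+\beta N',\qquad\text{where }\alpha,\beta>0\text{ and }\lambda'L-N'\text{ is ample for some }\lambda'>0.
\end{equation}
Then $(\alpha+\beta\lambda')L-F_i$ is ample for large $i$, so $\eta\notin\BS(L)$.

\step{Step 2: Regular points and curves.}

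In case (1), let $C$ be the constant of Proposition \ref{remove}. Choose $0<\theta<1$ with $\lambda L-N-Cb\theta A$ ample, and let $u$ be given by Proposition \ref{approx}. In case (2), let $u$ be given by Lemma \ref{curve}. Fix $K\ge2$ with $Ku\ge1$. Then fix $t>0$ small enough for the proposition or the lemma to apply, and such that
\begin{equation}\label{limit}
KuA-L+\frac{Kt}{b}(N-aA)
\end{equation}
is ample. After passing to a subsequence, we have a section $c$ of $(\fa/\fe)\otimes(P-eA)$ for each $i$. Put
\[
q=\lfloor Kk/b\rfloor,\qquad D=(K-1)P+qN.
\]
By \eqref{power} and \eqref{barrier} we have $h^q\fe^K\subseteq\fb(D)$. Moreover
\[
\frac1m\bigl(D-K(P-eA)-qaA\bigr)
\]
converges to \eqref{limit}, so it is ample for large $i$. By Lemma \ref{glue}, for large $l$ the ideal $\fb(l(D+A))_\eta$ contains the $Kl$-th power of a lift of $c$.

In case (2) this lift is a unit, so $\eta\notin\SB(D+A)$. Since $(D+A)/m$ converges to $(K-1)L+\frac{Kt}{b}N$, we are done by \eqref{goal}.

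In case (1), put $\rho=\lceil K\theta k\rceil$. Then $l(D+A)$ has a section of order less than $l\rho$ at $\eta$. Proposition \ref{remove} gives $\eta\notin\SB(D+A+C\rho A)$, and
\[
\frac1m(D+A+C\rho A)\longrightarrow(K-1)L+\frac{Kt}{b}(N+Cb\theta A).
\]
By the choice of $\theta$, this is again of the form \eqref{goal}.

\step{Step 3: Find a section on $Z$.}

For the other two cases, apply Proposition \ref{approx} to $Z$ in place of $X$, with the modules $T_i|_Z$. The local ring of $Z$ at $\eta$ is a field, and the ideal $\fe$ of the proposition is zero. After passing to a subsequence, we obtain $u>0$ and non-zero sections
\begin{equation}\label{onZ}
c\in H^0\bigl(X,(\fa/(\fa\cap I))\otimes(P-eA)\bigr)\subseteq H^0(Z,P-eA),\qquad e=\lfloor um\rfloor.
\end{equation}

\step{Step 4: Points of codimension at most one.}

Assume (3). The normalisation $\nu\colon Y\to X$ is finite, and $Y$ is regular at every point over $\eta$. If such a point lay in $\BS(\nu^*L)$, then by Remark \ref{cofinal} it would be the generic point of a component $Z'$ with $\vol^+_{Y|Z'}(\nu^*L)>0$. This is impossible by case (1). Hence there is a line bundle $N'$ on $X$, with $\lambda'L-N'$ ample for some $\lambda'>0$, such that $\BB(\nu^*N')$ contains no point over $\eta$.

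Let $\fc$ be the conductor of $\nu$. By (3), $\fm^{b'}\subseteq\fc_\eta$ for some $b'\geq 1$. For large $a'$ the sheaf $\fc\otimes a'A$ is globally generated, and there is $h'\in H^0(X,a'A)$ with
\[
h'(\eta)\ne0,\qquad h'I^{b'}\subseteq\fc,\qquad h'\OO_Y\subseteq\fb(\nu^*N').
\]
The product of a section of $\fc\otimes a'A$ with a section of $q\nu^*N'$ is a section of $qN'+a'A$ on $X$. Therefore
\[
(h')^{q+1}I^{b'}\subseteq\fb(qN'+a'A)\qquad\text{for all }q.
\]

Choose $K>b'$ with $Ku\ge b'$, and then $t>0$ such that $KuA-b'L+t(N'-a'A)$ is ample. Put $q=\lfloor tm\rfloor$ and $D=(K-b')P+qN'+a'A$. Then $(h')^{q+1}(\fa\cap I)^K\subseteq\fb(D)$, and
\[
\frac1m\bigl(D-K(P-eA)-(q+1)a'A\bigr)\longrightarrow KuA-b'L+t(N'-a'A).
\]
So for large $i$, Lemma \ref{glue} applies to the ideal $\fa\cap I$ and the section \eqref{onZ}. It gives $\eta\notin\SB(D+A)$. As $(D+A)/m\to(K-b')L+tN'$, we conclude by \eqref{goal}.

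\step{Step 5: Components which avoid the diminished base locus.}

Assume (4). For large $i$ the class $mL-(P-eA)$ is ample. Taking a high power of one section \eqref{onZ}, we find a line bundle $Q$ on $X$, a non-zero $c\in H^0(Z,Q)$ and $\lambda'>0$ such that $\lambda'L-bQ+N-aA$ is ample. Choose a $\QQ$-line bundle $E$ such that $E-\lambda'L$ and $(\lambda+\lambda')L-E-N$ are both ample.

Let $q$ be large and divisible. By (4), the zero set of $\fa'=\fb(qE)$ is disjoint from $Z$. So $c$ extends by zero to a section of $(\OO_X/\fa'I)\otimes Q$. By \eqref{barrier},
\[
h^q(\fa'I)^{bq}\subseteq\fb(qE+qN),
\]
and $q(E+N-bQ-aA)$ is ample. Lemma \ref{glue} with $K=bq$ gives $\eta\notin\SB(E+N+A/q)$. For large $q$ the class $(\lambda+\lambda')L-E-N-A/q$ is ample, so $\eta\notin\BS(L)$.
\end{proof}

\begin{remark}\label{open}
The components not covered by Theorem \ref{main2} lie in the singular locus, meet $\BM(L)$, and have both fibre dimension and codimension at least two. We have neither a proof nor a counterexample for these. The main obstacle is Proposition \ref{remove}. At a singular point its method produces sections of a test or multiplier submodule of $\omega$, twisted by a line bundle, and these need not give a section of a line bundle which is non-zero at the point.
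\end{remark}

\begin{corollary}\label{main1}
Let $X$ be a projective scheme over a Noetherian scheme $S$ and let $L$ be an $\RR$-line bundle on $X$. Then $\BS(L)$ and $\EE(L)$ agree on the regular locus of $X_{\red}$. Moreover $\BS(L)=\EE(L)$ in each of the following cases:
\begin{enumerate}
\item the non-regular locus of $X_{\red}$ contains no two-dimensional closed subvariety of a fibre of $X\to S$;
\item $\dim X\le3$;
\item $X_{\red}$ is regular at every point of $\BM(L)$, as happens when $L$ is nef.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\EE(L)\subseteq\BS(L)$ by Lemma \ref{easy}. Let $Z$ be a component of $\BS(L)$, with generic point $\eta$ over $s$. If $Z$ contains a regular point of $X_{\red}$ then $\eta$ is regular, and $Z\subseteq\EE(L)$ by Theorem \ref{main2}(1). This proves the first assertion.

Suppose instead that $Z$ lies in the non-regular locus. In case (1) we have $\dim Z_s\le1$. In case (2) we have $\dim Z_s+\dim\OO_{X,\eta}\le3$, so one of the two terms is at most one. In case (3) we have $Z\cap\BM(L)=\emptyset$. In each case Theorem \ref{main2} gives $Z\subseteq\EE(L)$.
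\end{proof}

\begin{thebibliography}{99}

\bibitem{Bha} B.~Bhatt, \emph{Cohen--Macaulayness of absolute integral closures}, arXiv:2008.08070.

\bibitem{BMP} B.~Bhatt, L.~Ma, Zs.~Patakfalvi, K.~Schwede, K.~Tucker, J.~Waldron and J.~Witaszek, \emph{Globally $+$-regular varieties and the minimal model program for threefolds in mixed characteristic}, Publ. Math. IH\'ES \textbf{138} (2023), 69--227.

\bibitem{Bir} C.~Birkar, \emph{The augmented base locus of real divisors over arbitrary fields}, Math. Ann. \textbf{368} (2017), 905--921. Numbering as in arXiv:1312.0239.

\bibitem{BCL} S.~Boucksom, S.~Cacciola and A.~F.~Lopez, \emph{Augmented base loci and restricted volumes on normal varieties}, Math. Z. \textbf{278} (2014), 979--985.

\bibitem{CMM} P.~Cascini, J.~M\textsuperscript{c}Kernan and M.~Musta\c{t}\u{a}, \emph{The augmented base locus in positive characteristic}, Proc. Edinb. Math. Soc. \textbf{57} (2014), 79--87.

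\bibitem{CT} T.~C.~Collins and V.~Tosatti, \emph{K\"ahler currents and null loci}, Invent. Math. \textbf{202} (2015), 1167--1198.

\bibitem{ELMNP06} L.~Ein, R.~Lazarsfeld, M.~Musta\c{t}\u{a}, M.~Nakamaye and M.~Popa, \emph{Asymptotic invariants of base loci}, Ann. Inst. Fourier \textbf{56} (2006), 1701--1734.

\bibitem{ELMNP09} L.~Ein, R.~Lazarsfeld, M.~Musta\c{t}\u{a}, M.~Nakamaye and M.~Popa, \emph{Restricted volumes and base loci of linear series}, Amer. J. Math. \textbf{131} (2009), 607--651.

\bibitem{HLS} C.~Hacon, A.~Lamarche and K.~Schwede, \emph{Global generation of test ideals in mixed characteristic and applications}, arXiv:2106.14329.

\bibitem{Iwa} R.~Iwane, \emph{Non-nef loci in mixed characteristic}, arXiv:2609.02561.

\bibitem{Kee} D.~S.~Keeler, \emph{Ample filters of invertible sheaves}, J. Algebra \textbf{259} (2003), 243--283.

\bibitem{LM} R.~Lazarsfeld and M.~Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 783--835.

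\bibitem{Lop} A.~F.~Lopez, \emph{Augmented base loci and restricted volumes on normal varieties, II: The case of real divisors}, arXiv:1405.6910.

\bibitem{Mur} T.~Murayama, \emph{Relative vanishing theorems for $\mathbf{Q}$-schemes}, arXiv:2101.10397.

\bibitem{Mus} M.~Musta\c{t}\u{a}, \emph{The non-nef locus in positive characteristic}, in: A celebration of algebraic geometry, Clay Math. Proc. \textbf{18}, Amer. Math. Soc., 2013, 535--551.

\bibitem{Nak00} M.~Nakamaye, \emph{Stable base loci of linear series}, Math. Ann. \textbf{318} (2000), 837--847.

\bibitem{Nak03} M.~Nakamaye, \emph{Base loci of linear series are numerically determined}, Trans. Amer. Math. Soc. \textbf{355} (2003), 551--566.

\bibitem{Sti} L.~Stigant, \emph{The augmented base locus in mixed characteristic}, arXiv:2103.11980.

\bibitem{Tem} M.~Temkin, \emph{Desingularization of quasi-excellent schemes in characteristic zero}, Adv. Math. \textbf{219} (2008), 488--522.

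\bibitem{Ush} Y.~Ushiro, \emph{Relative augmented base loci on noetherian schemes}, arXiv:2306.07127.

\end{thebibliography}

\end{document}
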